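\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{\mathbb{A}^1}
\def\DT{\mathrm{DT}}
\def\PT{\mathrm{PT}}
\def\GW{\mathrm{GW}}
\def\vir{\mathrm{vir}}
\def\vd{\mathrm{vd}}
\def\ch{\mathrm{ch}}
\def\age{\mathrm{age}}
\def\Ext{\mathrm{Ext}}

\title{Donaldson--Thomas theory of terminal threefold orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

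\begin{document}

\begin{abstract}
We prove the degree zero conjecture of Maulik, Nekrasov, Okounkov and Pandharipande for all projective threefolds with terminal quotient singularities, regarded as orbifolds. In every curve class, we identify the reduced Donaldson--Thomas, stable pair and Gromov--Witten invariants of such an orbifold, with untwisted insertions of positive degree, with invariants of a non-crepant resolution. This reduces the corresponding GW/DT conjecture to the case of smooth varieties, and it proves Gopakumar--Vafa integrality and finiteness for these orbifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Donaldson--Thomas (DT) invariants of a smooth projective threefold $X$ are virtual counts of its subschemes of dimension at most one. Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP1,MNOP2} conjectured that the zero-dimensional subschemes are counted by
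\begin{equation}\label{eq:mnop0}
Z_{\DT}(X)_0=M(-q)^{\int_X c_3(T_X\otimes K_X)},\qquad M(q)=\prod_{n\geq 1}(1-q^n)^{-n},
\end{equation}
and that the remaining invariants are equivalent to Gromov--Witten (GW) invariants. Formula \eqref{eq:mnop0} was proved by Li \cite{Li} and by Levine and Pandharipande \cite{LP}, and in the Calabi--Yau case by Behrend and Fantechi \cite{BF}. Pardon \cite{Par} proved the second conjecture, in its version for stable pairs (PT invariants) and primary insertions, when $-K_X$ is nef.

It is a natural problem to extend these statements to orbifolds. The published cases that we know of concern Gorenstein orbifolds, mostly with transverse $A_n$-singularities, where a crepant resolution serves as a guide. See \cite{You,Zh2} for degree zero and \cite{BCY,Ross} for curves. The quotient singularities that appear in the minimal model program are of a different kind. They are the terminal points $\frac1r(a,-a,1)$, which are not Gorenstein, have no crepant resolution, and for $r>2$ violate the hard Lefschetz condition.

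\vspace{1mm}

In this paper, we study projective threefolds with such singularities, which we call \emph{terminal orbifolds}. We assume neither a torus action nor any positivity of the canonical class. Let $\underline X$ be the coarse space of $X$, and write
\[
\epsilon(X)=\sum_p (r_p-1),
\]
where $r_p$ is the order of the stabilizer of $p$. Our first result says that \eqref{eq:mnop0} needs no correction at the orbifold points.

\begin{theorem}[= Theorem~\ref{thm:zero}]
For every terminal orbifold $X$, we have
\[
Z_{\DT}(X)_0=M(-q)^{\int_X c_3(T_X\otimes K_X)}=M(-q)^{e(\underline X)+\epsilon(X)-24\chi(\cO_X)}.
\]
\end{theorem}

The first equality already fails for the canonical singularity $\frac13(1,1,1)$, see Remark~\ref{rmk:sharp}.

The variety $\underline X$ is resolved by a sequence of $\epsilon(X)$ Kawamata blow-ups. Let $\sigma:\widetilde X\to\underline X$ be such a resolution. For a curve class $\beta$ on $X$, let $\sigma^!\beta$ be its lift that has degree zero on all exceptional divisors. Although $\sigma$ is not crepant, it preserves curve counts, with no change of variables.

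\begin{theorem}[= Theorem~\ref{thm:main}]
Let $\tau$ be a product of descendants of classes in $H^{>0}(X,\QQ)$. For every $\beta$, we have
\[
\begin{split}
Z_{\DT}(\widetilde X;\sigma^*\tau)_{\sigma^!\beta}&=M(-q)^{\epsilon(X)}\,Z_{\DT}(X;\tau)_\beta,\\
Z_{\PT}(\widetilde X;\sigma^*\tau)_{\sigma^!\beta}&=Z_{\PT}(X;\tau)_\beta,\\
Z'_{\GW}(\widetilde X;\sigma^*\tau)_{\sigma^!\beta}&=Z'_{\GW}(X;\tau)_\beta.
\end{split}
\]
\end{theorem}

\begin{corollary}[= Corollaries~\ref{cor:mnop} and~\ref{cor:gv}]
The GW/DT and GW/PT correspondences for $X$ follow from those for the smooth variety $\widetilde X$. In particular, the GW/PT correspondence holds for $X$ if $-K_{\widetilde X}$ is nef. The Gopakumar--Vafa invariants of every terminal orbifold are integers, and in each class they vanish in large genus.
\end{corollary}

We do not prove the correspondences for all terminal orbifolds in positive degree, since this would include the case of all smooth threefolds. We also do not treat insertions from twisted sectors.

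\vspace{1mm}

The comparison is proved by a degeneration and a dimension count. This method is due to Hu \cite{Hu}, for the GW invariants of the blow-up of a smooth point. It was carried over to sheaves by Hu and Li \cite{HL} and by Ke \cite{Ke}, and to the GW invariants of weighted blow-ups in \cite{HH,CDH}. On the GW side, our argument is a direct adaptation of theirs.

On the sheaf side there are two new difficulties. First, the virtual dimension depends quadratically on the classes of the sheaf at the orbifold points. We show in Section~\ref{sec:vd} that at a terminal point this correction has a favorable sign, also on expanded targets. Second, the degeneration leaves an unknown factor that counts zero-dimensional substacks. We determine it in Section~\ref{sec:vertex} by evaluating a sum over colored plane partitions, using the divisibility argument of \cite{MNOP2}.

\subsection*{Notations}

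The ground field is $\CC$. Homology and cohomology have rational coefficients unless stated otherwise, so a stack and its coarse space have the same groups.

An \emph{orbifold} $V$ is a smooth connected Deligne--Mumford stack with projective coarse space $\underline V$. We always assume that only finitely many points $p$ have a non-trivial stabilizer $G_p$, and we call them \emph{orbifold points}. Thus $G_p$ acts freely on $T_pV\setminus 0$. For $\beta\in H_2(V)$, we write $d_\beta=\int_\beta c_1(T_V)\in\QQ$. The topological Euler characteristic is denoted by $e$.

A \emph{terminal orbifold} is a three-dimensional orbifold all of whose orbifold points have type $\frac1r(a,-a,1)$ with $0<a<r$ and $\gcd(a,r)=1$. By the terminal lemma \cite{MS,Reid}, these are exactly the canonical stacks of projective threefolds with terminal quotient singularities.

\section{Curve counting on orbifolds}\label{sec:review}

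We recall the invariants and their degeneration formulas. Our references are \cite{Zh1} for DT theory, \cite{Lin} for stable pairs, and \cite{AGV,AF} for GW theory. In this section, $V$ is a three-dimensional orbifold.

\subsection{The invariants}

For a perfect complex $I$ on $V$, the \emph{local class} $f_p(I)$ is the class of the derived fibre of $I$ at $p$ in the representation ring of $G_p$. We regard it as a function on $G_p$. It is locally constant in families.

\begin{definition}
A closed substack $Z\subset V$ of dimension at most one is \emph{balanced at $p$} if its ideal sheaf $I$ has $f_p(I)=1$. For a stable pair, we apply the same condition to the complex $I=[\cO_V\to F]$.
\end{definition}

Suppose that $Z$ is zero-dimensional, and let $R$ be the $G_p$-representation on its local ring in a chart at $p$. The Koszul resolution gives
\[
f_p(I)(g)=1-\mathrm{tr}(g\,|\,R)\det(1-g\,|\,T^*_pV).
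\]
Hence $Z$ is balanced at $p$ if and only if $R$ is a multiple of the regular representation.

Let $I_n(V,\beta)$ be the Hilbert scheme of substacks $Z$ with $[Z]=\beta$ and $\chi(\cO_Z)=n$ that are balanced at all orbifold points. It is open and closed in the Hilbert scheme of $V$, and it is projective because these data fix the numerical class of $\cO_Z$. It has a perfect obstruction theory given by $\Ext^1(I,I)_0$ and $\Ext^2(I,I)_0$, of virtual dimension
\[
\vd(V,I):=\chi(\cO_V)-\chi(I,I).
\]
We will see in Section~\ref{sec:vd} that this number is $d_\beta$. We will also see that on a terminal orbifold the other components have smaller virtual dimension, so they would contribute nothing to an integral of degree $d_\beta$.

An \emph{insertion} is a monomial $\tau=\prod_{i=1}^l\tau_{k_i}(\gamma_i)$ with $l\geq0$ and homogeneous $\gamma_i\in H^{>0}(V)$. It is \emph{primary} if all $k_i$ are zero. Its degree is
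\[
|\tau|=\sum_i\big(k_i+\tfrac12\deg\gamma_i-1\big).
\]
On $I_n(V,\beta)$, the symbol $\tau_k(\gamma)$ stands for the integral over $V$ of $\ch_{k+2}(\cO_{\mathcal Z})\cdot\gamma$, where $\mathcal Z$ is the universal substack. We set
\[
Z_{\DT}(V;\tau)_\beta=\sum_n q^n\int_{[I_n(V,\beta)]^{\vir}}\tau,\qquad
Z'_{\DT}(V;\tau)_\beta=\frac{Z_{\DT}(V;\tau)_\beta}{Z_{\DT}(V)_0},
\]
where $Z_{\DT}(V)_0=Z_{\DT}(V;1)_0$. Balanced stable pairs define $Z_{\PT}(V;\tau)_\beta$ in the same way.

For $\beta\neq0$, let $N^V_{g,\beta}(\tau)$ be the connected GW invariant with $l$ untwisted markings, where $\tau_k(\gamma)$ stands for $\psi^k\mathrm{ev}^*\gamma$. The series $Z'_{\GW}(V;\tau)_\beta$ counts possibly disconnected maps without contracted connected components, with weight $u^{2g-2}$. Its coefficients are sums of products of connected invariants. All of these invariants are zero unless $|\tau|=d_\beta$.

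The \emph{GW/DT correspondence} for $(V,\beta)$ is the following statement. For every primary $\tau$, the series $Z'_{\DT}(V;\tau)_\beta$ is a rational function of $q$, and
\begin{equation}\label{eq:corr}
(-iu)^{d_\beta}Z'_{\GW}(V;\tau)_\beta=(-q)^{-d_\beta/2}Z'_{\DT}(V;\tau)_\beta\qquad\text{for }-q=e^{iu}.
\end{equation}
The \emph{GW/PT correspondence} has $Z_{\PT}$ in place of $Z'_{\DT}$.

\subsection{Degenerations}\label{sec:deg}

Let $E$ be a smooth connected divisor in a three-dimensional orbifold $Y$, with normal bundle $N$. The expansion of length $k$ is the chain
\[
Y[k]=Y_0\cup_{E_0}Y_1\cup_{E_1}\dots\cup_{E_{k-1}}Y_k,\qquad Y_0=Y,\quad Y_i=\PP_E(\cO\oplus N)\ \text{ for } i>0.
\]
Each $E_i$ is a copy of $E$, with normal bundle $N$ in $Y_i$ and $N^{-1}$ in $Y_{i+1}$. The last component contains the distinguished divisor $E_k$, with normal bundle $N$.

The relative Hilbert stack parameterizes stable substacks $Z\subset Y[k]$ that are normal to all $E_i$. Their ideal sheaves are perfect, and they restrict to ideal sheaves on each $Y_i$ and $E_i$. The obstruction theory is given by $\Ext^\bullet(I,I)_0$ over the stack of expansions, which has dimension zero. So the virtual dimension is $\vd(Y[k],I)$. The class of $Z$ is measured by projecting to $Y$. We require $Z$ to be balanced at the orbifold points of $Y\setminus E$, and only there.

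The assignment $Z\mapsto Z\cap E_k$ maps to the Hilbert scheme of zero-dimensional substacks of $E$, whose connected components are smooth and projective. A cohomology class $\eta$ on one of these components defines a relative series $Z_{\DT}(Y/E;\tau\,|\,\eta)_{\beta}$. We write $\eta=\varnothing$ for the class $1$ on the component of the empty substack.

Let $W\to\Aone$ be a projective simple degeneration which is trivial with fibre $V$ over $\Aone\setminus0$ and has central fibre $Y\cup_EQ$. We assume the following.
\begin{enumerate}
\item[(a)] The projection to $\underline V$ extends to a morphism $\rho:W\to\underline V$.
\item[(b)] For the orbifold points $p$ of $V$, the closures of $\{p\}\times(\Aone\setminus0)$ are disjoint from $E$ and from each other, and their union is the stacky locus of $W\setminus E$.
\end{enumerate}
Then $\rho_*[Z]$, $\chi(\cO_Z)$ and the local classes along these curves are locally constant on the Hilbert stack of the degeneration. We restrict Zhou's degeneration formula \cite[Theorems 1.1 and 1.2]{Zh1} to the open and closed part where they take prescribed values. If the classes in $\rho^*\tau$ are supported away from $Q$, we obtain
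\begin{equation}\label{eq:deg}
Z_{\DT}(V;\tau)_\beta=\sum q^{-\chi(\theta)}\,Z_{\DT}(Y/E;\rho^*\tau\,|\,\eta)_{\beta_1}\,Z_{\DT}(Q/E;1\,|\,\eta^\vee)_{\beta_2}.
\end{equation}
The sum is over classes with $\rho_*\beta_1+\rho_*\beta_2=\beta$, over components $\theta$ of the Hilbert scheme of $E$, and over dual bases $\eta,\eta^\vee$ of $H^*(\theta)$. Here $\chi(\theta)$ is the holomorphic Euler characteristic of the substacks in $\theta$. Their degree is $E\cdot\beta_1=E\cdot\beta_2$, and it is positive unless they are empty. The same statements hold for stable pairs \cite{Lin}.

The formula of Abramovich and Fantechi \cite{AF} expresses $N^V_{g,\beta}(\tau)$ in a similar way. Each term is a multiple of a product of possibly disconnected relative invariants of $(Y,E)$ and $(Q,E)$, of classes $\beta_1,\beta_2$ as above, whose domains glue to a connected curve. All of $\tau$ is placed on the side of $Y$. The $j$-th relative marking has a rational contact order $m_j>0$ and maps to a component of the inertia stack of $E$, from which a cohomology class is inserted. We have $\sum_jm_j=E\cdot\beta_1$.

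\section{Local classes and the virtual dimension}\label{sec:vd}

\subsection{The local correction}

For a perfect complex $F$ on an orbifold $V$, the Riemann--Roch theorem of Kawasaki and To\"en \cite{Kws,Toe} reads
\begin{equation}\label{eq:RR}
\chi(V,F)=\int_V\ch(F)\,\mathrm{td}(V)+\sum_p\frac1{|G_p|}\sum_{1\neq g\in G_p}\frac{f_p(F)(g)}{\det(1-g\,|\,T_p^*V)}.
\end{equation}
Let $I$ be a perfect complex of rank one with trivial determinant. Ideal sheaves of substacks of codimension at least two and complexes of stable pairs are of this kind. We define
\[
\delta_p(V,I)=\frac1{|G_p|}\sum_{g\neq1}\frac{|f_p(I)(g)|^2-1}{\det(1-g\,|\,T_p^*V)}.
\]
In dimension at most three, we have $\ch(I^\vee\otimes I)=1+2\,\ch_2(I)$. Hence \eqref{eq:RR} gives
\begin{equation}\label{eq:vd}
\vd(V,I)=
\begin{cases}
d_\beta-\sum_p\delta_p(V,I)&\text{if $\dim V=3$, where $\beta=-\ch_2(I)$,}\\
2m-\sum_p\delta_p(V,I)&\text{if $\dim V=2$, where $m=-\int_V\ch_2(I)$.}
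\end{cases}
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $f=\sum_{j=0}^{r-1}c_jx^j$ have integer coefficients with $f(1)=1$, and put
\[
S(f)=\frac1r\sum_{\zeta^r=1,\ \zeta\neq1}\frac{|f(\zeta)|^2}{|1-\zeta|^2}.
\]
Then $S(f)\geq S(1)=(r^2-1)/12r$, with equality if and only if $f=x^j$ for some $j$.
\end{lemma}

\begin{proof}
Put $u_j=c_0+\dots+c_j-(j+1)/r$ for $0\leq j<r$. Since $u_{r-1}=0$, we have $u_j-u_{j-1}=c_j-1/r$ for all indices modulo $r$. Thus $u(x)=\sum_ju_jx^j$ satisfies $(1-\zeta)u(\zeta)=f(\zeta)$ for each $\zeta$ in the sum. By Parseval's identity,
\[
S(f)=\sum_ju_j^2-\frac1r\Big(\sum_ju_j\Big)^2=\frac1r\sum_{i<j}(u_i-u_j)^2.
\]
The $u_j$ lie in $\frac1r\ZZ$, and they are distinct because they are distinct modulo $\ZZ$. Listing them in increasing order, we find
\[
S(f)\geq\frac1{r^3}\sum_{0\leq i<j<r}(j-i)^2=\frac{r^2-1}{12r},
\]
with equality exactly when they are $r$ consecutive elements of $\frac1r\ZZ$. This is the case for $f=1$, and clearly $S(x^j)=S(1)$. Conversely, equality implies $|c_j-1/r|<1$ for all $j$. Then each $c_j$ is $0$ or $1$, so $f$ is a monomial.
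\end{proof}

Up to normalization, $S(f)-S(1)$ is the quadratic function that gives the size of an $r$-core \cite{GKS}.

\begin{proposition}\label{prop:delta}
Let $p$ be a point of type $\frac1r(a,-a,1)$ on a three-dimensional orbifold $V$. Then $\delta_p(V,I)\geq0$, with equality if and only if $f_p(I)=1$.
\end{proposition}

\begin{proof}
We identify $G_p$ with $\mu_r$ so that $\zeta$ acts on $T^*_pV$ with eigenvalues $\zeta,\zeta^{-1},\zeta^b$, where $b$ is prime to $r$. Then $f=f_p(I)$ is a polynomial as in Lemma~\ref{lem:ineq}. We average the terms for $\zeta$ and $\zeta^{-1}$, using
\begin{equation}\label{eq:half}
\frac1{1-z}+\frac1{1-z^{-1}}=1
\end{equation}
with $z=\zeta^b$. This gives $\delta_p(V,I)=\frac12\big(S(f)-S(1)\big)\geq0$. If equality holds, then $f$ is the class of a character. This character is the fibre of $\det I$, so it is trivial.
\end{proof}

In particular, the Hilbert scheme of all zero-dimensional substacks of a terminal orbifold $X$ has virtual dimension zero along $\coprod_nI_n(X,0)$, and negative virtual dimension elsewhere.

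The next lemma is a form of the Riemann--Roch formula for terminal threefolds, see \cite[\S10]{Reid}.

\begin{lemma}\label{lem:chern}
For a terminal orbifold $X$, we have
\[
\int_Xc_3(T_X\otimes K_X)=e(\underline X)+\epsilon(X)-24\chi(\cO_X).
\]
\end{lemma}

\begin{proof}
We have $c_3(T_X\otimes K_X)=c_3-c_1c_2$. The orbifold Gauss--Bonnet formula gives $\int_Xc_3=e(\underline X)-\sum_p(1-1/r_p)$. By \eqref{eq:half}, the contribution of $p$ to \eqref{eq:RR} for $F=\cO_X$ is $\frac12S(1)$. Hence $\int_Xc_1c_2=24\chi(\cO_X)-\sum_p(r_p-1/r_p)$, and we subtract.
\end{proof}

\subsection{Relative moduli spaces}

In this subsection, $Y$ is a terminal orbifold and $E\subset Y$ is a smooth connected divisor, which may contain orbifold points. The stabilizer of such a point acts faithfully on the fibre of $N$. So the orbifold points of a component $Y_i$ with $i>0$ are isolated and lie on $E_{i-1}$ and $E_i$. Those on $E_{i-1}$ need not be terminal, but their contributions will cancel.

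\begin{proposition}\label{prop:relDT}
Every component of the relative Hilbert stack of $(Y,E)$ in class $\beta$ has virtual dimension at most $d_\beta$. The same holds for relative stable pairs.
\end{proposition}

\begin{proof}
Let $I$ be the perfect complex on $Y[k]$ given by a point of the moduli stack. Tensoring the exact sequence
\[
0\to\cO_{Y[k]}\to\bigoplus_{i=0}^k\cO_{Y_i}\to\bigoplus_{i=0}^{k-1}\cO_{E_i}\to0
\]
with $I^\vee\otimes I$, we get
\[
\vd(Y[k],I)=\sum_{i=0}^k\vd(Y_i,I|_{Y_i})-\sum_{i=0}^{k-1}\vd(E_i,I|_{E_i}).
\]
We evaluate each term by \eqref{eq:vd}.

Let $\beta_i=-\ch_2(I|_{Y_i})$ and $m_i=-\int_{E_i}\ch_2(I)$. Then $m_i=E_i\cdot\beta_i$, and also $m_i=E_i\cdot\beta_{i+1}$ if $i<k$. Let $\varpi:Y[k]\to Y$ be the projection. On $Y_i$ with $i>0$, we have
\[
K_{Y_i}+E_{i-1}+E_i=\varpi^*(K_Y+E),\qquad E_i-E_{i-1}=\varpi^*E.
\]
The second relation gives $E\cdot\beta=m_0+\sum_{i>0}(m_i-m_{i-1})=m_k$. The first then gives
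\[
\sum_{i=0}^k(-K_{Y_i})\cdot\beta_i-2\sum_{i=0}^{k-1}m_i=-(K_Y+E)\cdot\beta+m_k=d_\beta.
\]

Now let $p$ be an orbifold point of $E_i$ with $i<k$. The local class of $I$ at $p$ is the same on $Y_i$, $Y_{i+1}$ and $E_i$, and the two normal characters are inverse to each other. By \eqref{eq:half},
\[
\delta_p(Y_i,I)+\delta_p(Y_{i+1},I)=\delta_p(E_i,I).
\]
So these points contribute nothing, and
\[
\vd(Y[k],I)=d_\beta-\sum_{p\in Y\setminus E}\delta_p(Y,I)-\sum_{p\in E_k}\delta_p(Y_k,I).
\]
For $p\in E_k$, the representation $T_pY_k=T_pE\oplus N_p$ is isomorphic to $T_pY$. Thus all points in the last formula are terminal, and Proposition~\ref{prop:delta} applies.
\end{proof}

\begin{proposition}\label{prop:relGW}
Every moduli space of possibly disconnected relative stable maps to $(Y,E)$ of class $\beta$, with $l$ untwisted interior markings, has virtual dimension at most $d_\beta+l$.
\end{proposition}

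\begin{proof}
Let the $j$-th relative marking have contact order $m_j$ and monodromy $g_j$. The restriction of $T_Y(-\log E)$ to $E$ is an extension of $T_E$ by $\cO_E$. So Riemann--Roch on twisted curves \cite[Theorem 7.2.1]{AGV} gives the virtual dimension
\[
-(K_Y+E)\cdot\beta+l+\sum_j\big(1-\age(g_j,T_E)\big)=d_\beta+l+\sum_j\big(1-m_j-\age(g_j,T_E)\big).
\]
The genus does not appear, since $\dim Y=3$. The number $m_j$ is positive and congruent to $\age(g_j,N)$ modulo $\ZZ$. If $g_j=1$, then $m_j\geq1$. If $g_j\neq1$, then
\[
m_j+\age(g_j,T_E)\geq\age(g_j,T_Y)>1,
\]
because two of the three non-trivial eigenvalues of $g_j$ are inverse to each other.
\end{proof}

\section{Local models of Kawamata blow-ups}\label{sec:models}

Let $X$ be a terminal orbifold and $p$ an orbifold point of type $\frac1r(a,-a,1)$. Put
\[
(a_1,a_2,a_3)=(a,r-a,1),\qquad v=\tfrac1r(a_1,a_2,a_3),\qquad L=\ZZ^3+\ZZ v.
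\]
A choice of eigencoordinates identifies $(\underline X,p)$ \'etale locally with the toric variety of the cone $\langle e_1,e_2,e_3\rangle$ in the lattice $L$. The star subdivision at $v$ is the blow-up of an ideal cosupported at the origin. It therefore defines a projective morphism $\pi:\underline Y\to\underline X$, the \emph{Kawamata blow-up} \cite{Kaw}. Let $Y$ be the canonical stack of $\underline Y$ and $E\subset Y$ the exceptional divisor. We only use $\pi$ as a map of coarse spaces.

\begin{lemma}\label{lem:blowup}
The stack $Y$ is a terminal orbifold and $E$ is a smooth divisor. We have
\[
K_Y=\pi^*K_X+\tfrac1rE,\qquad\epsilon(Y)=\epsilon(X)-1,\qquad\int_Yc_3(T_Y\otimes K_Y)=\int_Xc_3(T_X\otimes K_X)+1.
\]
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. The group $L/(\ZZ e_j+\ZZ e_k+\ZZ v)$ has order $a_i$, and it is generated by
\begin{equation}\label{eq:gen}
e_i=\tfrac1{a_i}(-a_je_j-a_ke_k+rv).
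\end{equation}
So the cone $\langle e_j,e_k,v\rangle$ gives a chart of type $\frac1{a_i}(-a_j,-a_k,r)$, in which $E$ is the last coordinate hyperplane. For $i=3$ the group is trivial. For $i=1,2$ the weights are $(-r,-1,r)$ modulo $a_i$, and $r$ is prime to $a_i$. Thus $Y$ is terminal.

The discrepancy of $E$ is $(a_1+a_2+a_3)/r-1=1/r$. In $\epsilon$, the term $r-1$ is replaced by $(a-1)+(r-a-1)=r-2$. The coarse space of $E$ is a weighted projective plane, so $e(\underline Y)=e(\underline X)+2$. Quotient singularities are rational, so $\chi(\cO_Y)=\chi(\cO_X)$. The last formula now follows from Lemma~\ref{lem:chern}.
\end{proof}

The link of $p$ is a rational homology sphere. Hence $\pi_*:H_2(Y)\to H_2(X)$ is surjective, and its kernel is spanned by the class of a curve in $E$, on which $E$ has negative degree. So each $\beta\in H_2(X)$ has a unique lift $\pi^!\beta$ with $E\cdot\pi^!\beta=0$. For any lift $\beta'$ of $\beta$, we have
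\begin{equation}\label{eq:drop}
d_{\beta'}=d_\beta-\tfrac1r\,E\cdot\beta'.
\end{equation}

\begin{proposition}\label{prop:two}
There are degenerations as in Section~\ref{sec:deg} of $X$ to $Y\cup_EP$ and of $Y$ to $Y\cup_E\widetilde P$, with the following properties.
\begin{enumerate}
\item[(i)] The pairs $(P,E)$ and $(\widetilde P,E)$ depend only on $r$ and $a$.
\item[(ii)] In the first, $\rho$ restricts to $\pi$ on $Y$ and contracts $P$ to $p$. The divisor $E$ is ample on $\underline P$.
\item[(iii)] In the second, $\rho$ restricts to the coarse moduli map on $Y$, and to the projection to $\underline E$ on $\widetilde P=\PP_E(\cO\oplus N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $(p,0)$, the variety $\underline X\times\Aone$ is modeled on the cone $\langle e_1,e_2,e_3,e_4\rangle$ in $L\oplus\ZZ e_4$. We perform the star subdivision at $w=v+e_4$, and we let $W$ be the canonical stack of the result. The coordinate $t$ of $\Aone$ has order one along the divisors of $e_4$ and $w$.

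The cone $\langle e_1,e_2,e_3,w\rangle$ gives the chart $[\CC^3/\mu_r]\times\Aone$, with $t$ the projection. By \eqref{eq:gen} and $v=w-e_4$, the cone $\langle e_j,e_k,w,e_4\rangle$ gives a chart of type $\frac1{a_i}(-a_j,-a_k,r,-r)$, in which $t$ is the product of the last two coordinates. So $W\to\Aone$ is a simple degeneration. The component of the central fibre belonging to $e_4$ is $Y$, and the double locus is $E$. In the charts of the second kind, all weights are prime to $a_i$, so only the origin can have a stabilizer. This proves (b). The component $P$ belonging to $w$ is a complete toric orbifold with four rays, determined by $r$ and $a$. It has Picard rank one, so $E$ is ample on it. The map $\rho$ is the projection to $\underline X$.

The second degeneration is the blow-up of $Y\times\Aone$ along $E\times0$. The orbifold points of $\widetilde P$ lie on its two distinguished sections. One is the double locus, and the other lies on the proper transform of $E\times\Aone$. This gives (b).
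\end{proof}

\section{Computation of the invariants}

\subsection{One blow-up}

We keep the notation of Section~\ref{sec:models} and fix an insertion $\tau$ on $X$. Its classes have positive degree, so they can be represented away from $p$. Their pullbacks to the two degenerations are then supported away from $P$ and $\widetilde P$.

\begin{proposition}\label{prop:DTstep}
There is a series $\Phi_{r,a}\in1+q\QQ[\![q]\!]$, depending only on $r$ and $a$, such that for all $\beta$ and $\tau$,
\[
Z_{\DT}(Y;\pi^*\tau)_{\pi^!\beta}=\Phi_{r,a}\cdot Z_{\DT}(X;\tau)_\beta,\qquad
Z_{\PT}(Y;\pi^*\tau)_{\pi^!\beta}=Z_{\PT}(X;\tau)_\beta.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:drop}, we have $d_{\pi^!\beta}=d_\beta$. We may assume that $|\tau|=d_\beta$, since otherwise both sides vanish. We apply \eqref{eq:deg} to the two degenerations of Proposition~\ref{prop:two}, in the classes $\beta$ and $\pi^!\beta$ respectively.

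In both cases, every term has $\pi_*\beta_1=\beta$ and $E\cdot\beta_1\geq0$. The integrand on the side of $Y$ has degree at least $|\tau|$. So for a non-zero term, Proposition~\ref{prop:relDT} and \eqref{eq:drop} give
\[
d_\beta=|\tau|\leq d_{\beta_1}=d_\beta-\tfrac1r\,E\cdot\beta_1.
\]
It follows that $E\cdot\beta_1=0$. Hence $\beta_1=\pi^!\beta$, $\eta=\varnothing$ and $E\cdot\beta_2=0$.

We claim that $\beta_2=0$. On $P$, this holds because $E$ is ample. On $\widetilde P$, we have $\rho_*\beta_2=\pi^!\beta-\beta_1=0$. So the effective class $\beta_2$ is a multiple of the fibre class, and the multiple is $E\cdot\beta_2=0$.

A relative substack of class zero is zero-dimensional. Indeed, any curves in it are fibres of the added components of the expansion. Its degree on $E_i$ is then independent of $i$, and it is zero on $E_0$. Therefore
\[
A=Z_{\DT}(P/E;1\,|\,\varnothing)_0,\qquad\widetilde A=Z_{\DT}(\widetilde P/E;1\,|\,\varnothing)_0
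\]
lie in $1+q\QQ[\![q]\!]$. With $B=Z_{\DT}(Y/E;\pi^*\tau\,|\,\varnothing)_{\pi^!\beta}$, we have shown that
\[
Z_{\DT}(X;\tau)_\beta=B\cdot A,\qquad Z_{\DT}(Y;\pi^*\tau)_{\pi^!\beta}=B\cdot\widetilde A.
\]
We take $\Phi_{r,a}=\widetilde A/A$. For stable pairs the argument is the same, and $A=\widetilde A=1$ because a stable pair without curves has $F=0$.
\end{proof}

\begin{proposition}\label{prop:GWstep}
Let $0\neq\beta'\in H_2(Y)$ with $E\cdot\beta'\leq0$, and let $\beta=\pi_*\beta'$. Then
\[
N^Y_{g,\beta'}(\pi^*\tau)=
\begin{cases}
N^X_{g,\beta}(\tau)&\text{if }E\cdot\beta'=0,\\
0&\text{if }E\cdot\beta'<0.
\end{cases}
\]
Consequently, $Z'_{\GW}(Y;\pi^*\tau)_{\pi^!\beta}=Z'_{\GW}(X;\tau)_\beta$ for every $\beta\in H_2(X)$.
\end{proposition}

\begin{proof}
Suppose first that $\beta=0$. Then $E\cdot\beta'<0$ and $d_{\beta'}>0$, so the invariant without insertions is zero. Every stable map of class $\beta'$ lands in $E$, where the classes of $\pi^*\tau$ vanish. So the other invariants are zero as well.

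Now let $\beta\neq0$. We may assume that $|\tau|=d_{\beta'}$. In the degeneration of $Y$, each term has $\pi_*\beta_1=\beta$ and $E\cdot\beta_1\geq0$. The integrand on the side of $Y$ has degree at least $|\tau|+l$. For a non-zero term, Proposition~\ref{prop:relGW} gives $d_{\beta'}\leq d_{\beta_1}$. By \eqref{eq:drop}, this means that
\[
0\leq E\cdot\beta_1\leq E\cdot\beta'.
\]
This proves the vanishing. If $E\cdot\beta'=0$, then $\beta_1=\beta'$ and there are no relative markings. The domain is connected, so it lies entirely on the side of $Y$. Hence $N^Y_{g,\beta'}(\pi^*\tau)$ is the connected relative invariant of $(Y,E)$ of class $\beta'$ without relative markings. The same argument, applied to the degeneration of $X$, shows that $N^X_{g,\beta}(\tau)$ equals this relative invariant too.

Finally, consider a term of $Z'_{\GW}(Y;\pi^*\tau)_{\pi^!\beta}$. The degrees of $E$ on its connected components add up to zero. If one of them is negative, the term vanishes. Otherwise all of them are zero, and the term equals the corresponding term for $X$.
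\end{proof}

\subsection{The main formulas}

To find $\Phi_{r,a}$, it suffices to compute a single example. We will use the following case of \eqref{eq:mnop0}, which is proved in Section~\ref{sec:vertex} independently of the present section.

\begin{proposition}\label{prop:toric}
Formula \eqref{eq:mnop0} holds for toric terminal orbifolds.
\end{proposition}

For each $r$ and $a$, we fix a toric orbifold $X_{r,a}$ whose only orbifold point has type $\frac1r(a,-a,1)$. For instance, we may take a projective toric resolution of the singular points of $\underline P$ that lie on $\underline E$, and pass to the canonical stack.

\begin{corollary}\label{cor:phi}
We have $\Phi_{r,a}=M(-q)$.
\end{corollary}

\begin{proof}
Let $X=X_{r,a}$, and let $Y$ be its toric Kawamata blow-up. Proposition~\ref{prop:DTstep} gives $\Phi_{r,a}=Z_{\DT}(Y)_0/Z_{\DT}(X)_0$. This is $M(-q)$ by Proposition~\ref{prop:toric} and Lemma~\ref{lem:blowup}.
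\end{proof}

Let $X$ be any terminal orbifold. By Lemma~\ref{lem:blowup}, any sequence of $\epsilon(X)$ Kawamata blow-ups ends with a smooth projective variety $\widetilde X$. Let $\sigma:\widetilde X\to\underline X$ be the composition of the maps $\pi$, and $\sigma^!$ the composition of the maps $\pi^!$.

\begin{theorem}\label{thm:main}
For every $\beta\in H_2(X)$ and every insertion $\tau$, we have
\[
\begin{split}
Z_{\DT}(\widetilde X;\sigma^*\tau)_{\sigma^!\beta}&=M(-q)^{\epsilon(X)}\,Z_{\DT}(X;\tau)_\beta,\\
Z_{\PT}(\widetilde X;\sigma^*\tau)_{\sigma^!\beta}&=Z_{\PT}(X;\tau)_\beta,\\
Z'_{\GW}(\widetilde X;\sigma^*\tau)_{\sigma^!\beta}&=Z'_{\GW}(X;\tau)_\beta.
\end{split}
\]
For $\beta\neq0$, we also have $N^{\widetilde X}_{g,\sigma^!\beta}(\sigma^*\tau)=N^X_{g,\beta}(\tau)$.
\end{theorem}

\begin{proof}
The pullback of an insertion is an insertion. So we may apply Propositions~\ref{prop:DTstep} and~\ref{prop:GWstep} and Corollary~\ref{cor:phi} to each blow-up in turn.
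\end{proof}

\begin{theorem}\label{thm:zero}
For every terminal orbifold $X$, we have
\[
Z_{\DT}(X)_0=M(-q)^{\int_X c_3(T_X\otimes K_X)}=M(-q)^{e(\underline X)+\epsilon(X)-24\chi(\cO_X)}.
\]
\end{theorem}

\begin{proof}
Formula \eqref{eq:mnop0} holds for $\widetilde X$ by \cite{Li,LP}. By Lemma~\ref{lem:blowup}, the exponent for $\widetilde X$ exceeds the one for $X$ by $\epsilon(X)$. So the first equality is the case $\beta=0$, $\tau=1$ of Theorem~\ref{thm:main}. The second is Lemma~\ref{lem:chern}.
\end{proof}

\begin{remark}\label{rmk:sharp}
The number $e(\underline X)+\epsilon(X)$ is the Euler characteristic of the coarse space of the inertia stack. In particular, the exponent is an integer. It has to be, because the coefficients of $Z_{\DT}(X)_0$ are degrees of virtual classes on projective schemes. For $\PP(1,1,1,3)$, the integral of $c_3(T\otimes K)$ is $-62/3$. So \eqref{eq:mnop0} does not extend to isolated canonical singularities.
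\end{remark}

\subsection{Applications to curve counting}

\begin{corollary}\label{cor:mnop}
If the GW/DT or the GW/PT correspondence holds for $(\widetilde X,\sigma^!\beta)$, then it holds for $(X,\beta)$. In particular, if $-K_{\widetilde X}$ is nef, then the GW/PT correspondence holds for $X$ in all classes.
\end{corollary}

\begin{proof}
The factor $M(-q)^{\epsilon(X)}$ cancels in $Z'_{\DT}$, and $d_{\sigma^!\beta}=d_\beta$. So by Theorem~\ref{thm:main}, the two sides of \eqref{eq:corr} for $(X,\beta,\tau)$ are those for $(\widetilde X,\sigma^!\beta,\sigma^*\tau)$. The same is true for stable pairs. The last assertion follows from Pardon's theorem \cite{Par} that the primary GW/PT correspondence holds for smooth projective threefolds with nef anticanonical class.
\end{proof}

For example, let $X$ be a general quintic in $\PP(1,1,1,1,2)$ or a general sextic in $\PP(1,1,1,2,2)$. These have one and three points of type $\frac12(1,1,1)$ respectively. The variables of weight one are sections of $-K_X$ whose only common zeros are these points, and at each point three of them are local coordinates. So they generate $-K_{\widetilde X}$, and the GW/PT correspondence holds for $X$.

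\vspace{1mm}

We define the Gopakumar--Vafa invariants $n_{g,\beta}$ of $X$ by the formulas used for smooth varieties. For non-zero classes with $d_\beta=0$, we put
\[
\sum_{g,\beta}N^X_{g,\beta}(1)\,u^{2g-2}y^\beta=\sum_{g,\beta}n_{g,\beta}\sum_{k\geq1}\frac1k\Big(2\sin\frac{ku}2\Big)^{2g-2}y^{k\beta}.
\]
If $d_\beta>0$ and $\tau$ is a primary insertion of classes coming from $H^{>0}(\underline X,\ZZ)$, we put
\[
\sum_gN^X_{g,\beta}(\tau)\,u^{2g-2+d_\beta}=\sum_gn_{g,\beta}(\tau)\Big(2\sin\frac u2\Big)^{2g-2+d_\beta}.
\]

\begin{corollary}\label{cor:gv}
For every terminal orbifold, the numbers $n_{g,\beta}$ and $n_{g,\beta}(\tau)$ are integers. For fixed $\beta$ and $\tau$, they vanish for large $g$.
\end{corollary}

\begin{proof}
Both statements are known for closed symplectic six-manifolds. Integrality is proved in \cite{IP} for $d_\beta=0$ and in \cite{Zin} for $d_\beta>0$. Finiteness is proved in \cite{DIW} and \cite{DW} respectively. They remain true after summing over the finitely many integral lifts of a rational class. The map $\sigma^!$ is $\QQ$-linear and injective, and it preserves $d_\beta$. So Theorem~\ref{thm:main} identifies the Gopakumar--Vafa invariants of $(X,\beta)$ with those of $(\widetilde X,\sigma^!\beta)$.
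\end{proof}

\section{Balanced plane partitions}\label{sec:vertex}

It remains to prove Proposition~\ref{prop:toric}. We regard a plane partition $\lambda$ as the finite set of exponents of the monomials outside a monomial ideal of finite colength on $\CC^3$.

\subsection{The balanced vertex}

Let $t_1,t_2,t_3$ be the characters by which $(\CC^*)^3$ acts on the coordinate functions, and $s_1,s_2,s_3$ their first Chern classes. We write $Q_\lambda=\sum_{k\in\lambda}t^k$, and a bar denotes the substitution $t_i\mapsto t_i^{-1}$. By \cite{MNOP1}, the virtual tangent space at $\lambda$ has the character
\[
T_\lambda=Q_\lambda-\frac{\overline Q_\lambda}{t_1t_2t_3}+Q_\lambda\overline Q_\lambda\frac{(1-t_1)(1-t_2)(1-t_3)}{t_1t_2t_3}=:\sum_{k\in\ZZ^3}v_kt^k.
\]
Moreover, neither the tangent space nor the obstruction space contains the trivial character. In particular, $v_0=0$.

Let $G\subset(\CC^*)^3$ be the subgroup $\frac1r(a,-a,1)$, where we allow $r=1$. We give $k\in\ZZ^3$ the color $ak_1-ak_2+k_3\in\ZZ/r$. A plane partition is \emph{balanced} if all $r$ colors occur in it equally often. We define
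\[
w_G(\lambda)=\prod_{k\neq0\text{ of color }0}(k_1s_1+k_2s_2+k_3s_3)^{-v_k},\qquad
\mathsf V_G=\sum_{\lambda\text{ balanced}}w_G(\lambda)\,q^{|\lambda|/r}.
\]

\begin{lemma}\label{lem:loc}
Let $X$ be a toric terminal orbifold. Then
\[
Z_{\DT}(X)_0=\prod_x\mathsf V_{G_x},
\]
where $x$ runs over the torus fixed points, and each factor is evaluated at the weights of the chart $[\CC^3/G_x]$.
\end{lemma}

\begin{proof}
On the chart at $x$, the torus of $X$ is $(\CC^*)^3/G_x$. So a fixed point of $I_n(X,0)$ is a collection of plane partitions $\lambda_x$. By the description of balanced substacks in Section~\ref{sec:review}, each $\lambda_x$ is balanced, and $n=\sum_x|\lambda_x|/|G_x|$. The tangent space and the virtual tangent space are the sums of the $G_x$-invariant parts of those for $\CC^3$. Neither contains the trivial character. Hence the fixed points are reduced and isolated, with zero fixed obstruction space. The $G_x$-invariant monomials are those of color $0$, so the lemma is the virtual localization formula \cite{GP}.
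\end{proof}

We write
\[
c_G=-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{r\,s_1s_2s_3}.
\]
This is the contribution of a fixed point with stabilizer $G$ in the localization formula
\begin{equation}\label{eq:bott}
\int_Xc_3(T_X\otimes K_X)=\sum_xc_{G_x}.
\end{equation}

\begin{theorem}\label{thm:vertex}
We have $\mathsf V_G=M(-q)^{c_G}$.
\end{theorem}

For $r=1$, this is \cite[Theorem 1]{MNOP2}. Proposition~\ref{prop:toric} follows from Theorem~\ref{thm:vertex}, Lemma~\ref{lem:loc} and \eqref{eq:bott}.

\subsection{Proof of Theorem~\ref{thm:vertex}}

For the trivial group, the next lemma is due to \cite{MNOP2}. Their argument applies to $G$ because the character $t_1t_2$ is $G$-invariant. We include it for completeness.

\begin{lemma}\label{lem:div}
If $\lambda$ is not empty, then $w_G(\lambda)$ has a zero along the hyperplane $s_1+s_2=0$.
\end{lemma}

\begin{proof}
The factors of $w_G(\lambda)$ proportional to $s_1+s_2$ come from the exponents $k=(j,j,0)$, all of which have color $0$. Since $v_0=0$, the order of $w_G(\lambda)$ along the hyperplane is $-C$, where $C=\sum_jv_{(j,j,0)}$ is the constant term of $T_\lambda(x,x^{-1},z)$.

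Write $Q_\lambda(x,x^{-1},z)=\sum_{j\geq0}Q_j(x)z^j$ and $R_j=(1-x)Q_j$. Let $b$ be the constant term of $Q_0$. We use the inner product on Laurent polynomials in $x$ for which the monomials are orthonormal. The term $\overline Q_\lambda/z$ contains only negative powers of $z$, so
\[
C=b+\sum_{j\geq0}\big(\langle R_{j+1},R_j\rangle-\|R_j\|^2\big)=b-\frac12\|R_0\|^2-\frac12\sum_{j\geq0}\|R_j-R_{j+1}\|^2.
\]
The coefficients of $R_0$ are the successive differences of a finitely supported sequence of integers that takes the value $b$. Hence $\|R_0\|^2\geq2b$. The last sum is positive, because $R_0\neq0$ and $R_j=0$ for large $j$. Thus $C<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $r>1$, and apply Lemma~\ref{lem:loc} to $X=X_{r,a}$. All fixed points but one have trivial stabilizer, and their factors are given by the case $r=1$. Together with \eqref{eq:bott}, this shows that
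\[
\mathsf V_G\cdot M(-q)^{-c_G}=Z_{\DT}(X)_0\cdot M(-q)^{-\int_Xc_3(T_X\otimes K_X)}.
\]
The right hand side has rational numbers as coefficients. So the left hand side is independent of $s_1,s_2,s_3$, and we may evaluate it at the generic point of the hyperplane $s_1+s_2=0$. There $c_G=0$, and by Lemma~\ref{lem:div}, the series $\mathsf V_G$ has regular coefficients and equals $1$. Hence $\mathsf V_G\cdot M(-q)^{-c_G}=1$.
\end{proof}

\end{document}
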